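\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\def\A{\mathbb A}
\def\C{\mathbb C}
\def\L{\mathbb L}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\KVar}{K_0(\mathrm{Var}/\C)}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\newcommand{\RHom}{\mathrm{R}\mathcal{H}om}

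\title[K3 surfaces in the completed Grothendieck ring]{Derived equivalent K3 surfaces,\\ the completed Grothendieck ring,\\ and skew-symmetric complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuznetsov and Shinder suggested that derived equivalent simply connected varieties might have the same class in the completed Grothendieck ring of varieties. We prove this for any two complex K3 surfaces related by a Fourier--Mukai kernel of rank two, with no restriction on the degree or the Picard number. The proof uses wall-crossing for complexes with a skew-symmetric self-duality, in a limit where their Mukai vector goes to infinity. We also answer a question of the same authors, by showing that the kernel of localization at the class of the affine line is not generated by differences of L-equivalent varieties.
\end{abstract}

\maketitle

\section{Introduction}

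We work over $\C$. Let $\KVar$ be the Grothendieck ring of varieties, let $\L=[\A^1]$, and put
\begin{equation*}
\cM=\KVar[\L^{-1}].
\end{equation*}
Let $\cM_{\le d}\subset\cM$ be the subgroup generated by the classes $[V]\L^{-r}$ with $\dim V-r\le d$. The {\sf completed Grothendieck ring} $\hM$ is the limit of the groups $\cM/\cM_{\le d}$ as $d\to-\infty$. We say that an element of $\cM$ or $\hM$ {\sf has dimension at most $d$} if its image in $\cM/\cM_{\le d}$ is zero.

The ring $\hM$ is where motivic integrals take their values. By a theorem of Kontsevich (see~\cite{DL}), birational smooth projective varieties with trivial canonical bundle have the same class in it. We are interested in what happens when the birational map is replaced by an equivalence of derived categories.

\subsection{D-equivalence and the completed ring}

Smooth projective varieties $X$ and $Y$ are called {\sf D-equivalent} if $\Db(X)\cong\Db(Y)$, and {\sf L-equivalent} if $[X]=[Y]$ in~$\cM$. Kuznetsov and Shinder~\cite{KS} conjectured that D-equivalent simply connected varieties are L-equivalent. They added that it may be necessary to pass to $\hM$, as in Kontsevich's theorem.

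For abelian varieties the implication fails, even in $\hM$, see~\cite{Ef,IMOU}. Meinsma~\cite{Me} found counterexamples to the conjecture among hyperk\"ahler manifolds of higher dimension. This leaves the test case singled out in~\cite{KS}, that of a K3 surface and a fine moduli space of sheaves on it.

\begin{question}\label{question:main}
Do \textup{D}-equivalent \textup{K3} surfaces have the same class in $\hM$?
\end{question}

The positive answers in the literature come from L-equivalences constructed with special projective models. They concern surfaces of degrees 8 and 2~\cite{KS}, surfaces of degree 12~\cite{HL,IMOU}, surfaces associated with Verra threefolds~\cite{KKM}, and elliptic surfaces with a multisection of degree five~\cite{SZ}. Only the family of degree 12 contains surfaces of Picard number one.

Our main result assumes nothing about the two surfaces. Its only hypothesis is on the rank of the Fourier--Mukai kernel.

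\begin{theorem}\label{theorem:main}
Let $X$ and $Y$ be complex projective \textup{K3} surfaces. Assume that there is an equivalence $\Db(Y)\cong\Db(X)$ whose Fourier--Mukai kernel has rank~$2$; for instance, $Y$ can be any fine two-dimensional moduli space of stable sheaves of rank~$2$ on~$X$. Then
\begin{equation*}
[X]=[Y]\qquad\text{in }\hM.
\end{equation*}
\end{theorem}

Suppose $\Pic(X)=\Z H$ with $H^2=2d$. The surfaces D-equivalent to $X$ are the moduli spaces $M_H(r,H,s)$ with $rs=d$, $\gcd(r,s)=1$ and $0<r\le s$, and these are pairwise non-isomorphic~\cite{Og,HLOY}. So the theorem has the following consequence.

\begin{corollary}
For every odd $s\ge3$ and every \textup{K3} surface $X$ of Picard number one and degree~$4s$, the surface $Y=M_H(2,H,s)$ is not isomorphic to $X$, but $[X]=[Y]$ in $\hM$. If $s$ is a prime power, then Question~\textup{\ref{question:main}} has a positive answer for $X$ and all its Fourier--Mukai partners.
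\end{corollary}

We do not claim that $X$ and $Y$ are L-equivalent: the proof involves a passage to the limit. Our method also does not settle Question~\ref{question:main} for kernels of other ranks.

\subsection{The kernel of localization}

Kuznetsov and Shinder also asked whether L-equivalences account for all the information that is lost by inverting~$\L$. Our second result, whose proof is short and independent of the first, says that they do not.

\begin{theorem}\label{theorem:kernel}
The kernel of $\KVar\to\cM$ is strictly larger than the ideal generated by the differences of \textup{L}-equivalent connected smooth projective varieties.
\end{theorem}

\subsection{K3 surfaces and skew-symmetric complexes}

Let us describe the proof of Theorem~\ref{theorem:main}. By specialization we may assume that $\Pic(X)=\Z H$ and $Y=M_H(2,H,s)$. A bundle of rank two carries a symplectic form with values in its determinant. Because of this, the Fourier--Mukai transform takes complexes on $X$ with a skew-symmetric self-duality to complexes of the same kind on~$Y$.

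There is a ray of Bridgeland stability conditions compatible with the duality. It joins the large volume limit of $X$ to that of~$Y$. We follow along this ray the locus of stable skew-symmetric complexes of rank zero with $c_1=kH$, where $k$ is odd. For a reason of parity the locus is empty at both ends. Hence the changes of its class across all the walls add up to zero.

The walls near the two ends contribute the Hilbert schemes $X^{[n]}$ and $Y^{[n]}$. The other walls involve moduli spaces whose classes we do not know. The main point is that their contributions have codimension tending to infinity with~$k$. In the limit we are left with the identity
\begin{equation}\label{eq:main}
\sum_{n\ge0}\,[X^{[n]}]\,\L^{-3n}=\sum_{n\ge0}\,[Y^{[n]}]\,\L^{-3n}\qquad\text{in }\hM,
\end{equation}
and we show that such a sum determines the class of the surface.

The geometry of the case $k=1$ is known. The flops of the ambient moduli space were studied by Arcara and Bertram~\cite{AB}. The duality and its relation to flips of secant varieties were studied by Martinez~\cite{Ma}. The flips of the fixed locus were described by Flapan, Macr\`i, O'Grady and Sacc\`a~\cite{FMOS}, and in general genus by Aravena~\cite{Ar}. Motivic wall-crossing for self-dual objects was developed by Young~\cite{Yo} and Bu~\cite{Bu}. What we add is the use of the non-primitive classes $k\gg0$, the estimate of Proposition~\ref{proposition:long} that makes them manageable, and the passage from~\eqref{eq:main} to the equality of classes.

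In Section~\ref{section:ring} we reduce Theorem~\ref{theorem:main} to the identity~\eqref{eq:main} for surfaces of Picard number one. In Section~\ref{section:skew} we discuss skew-symmetric complexes, and in Section~\ref{section:walls} we prove the identity. Theorem~\ref{theorem:kernel} is proved in Section~\ref{section:kernel}.

\section{Two reductions in the completed ring}
\label{section:ring}

\subsection{Hilbert schemes}

For a quasi-projective variety $V$ put $\zeta_V(z)=\sum_n[\Sym^nV]z^n$. This defines a homomorphism from the additive group of $\KVar$ to the multiplicative group $1+z\cM[[z]]$. One has $\zeta_{\L\alpha}(z)=\zeta_\alpha(\L z)$ by~\cite[Lemma~4.4]{Go}, so the homomorphism extends to~$\cM$ by the rule $\zeta_{\L^{-r}\alpha}(z)=\zeta_\alpha(\L^{-r}z)$.

If $\alpha\in\cM_{\le d}$, then the coefficient of $z^n$ in $\zeta_\alpha(z)$ lies in $\cM_{\le nd}$ for every $n$. Indeed, this is true for the generators of $\cM_{\le d}$, and the series with this property form a group.

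For a smooth projective surface $X$, G\"ottsche's formula~\cite{Go} reads
\begin{equation}\label{eq:goettsche}
\sum_{n\ge0}\,[X^{[n]}]z^n=\prod_{i\ge1}\zeta_X(\L^{i-1}z^i).
\end{equation}
Note that $[X^{[n]}]\L^{-3n}$ has dimension at most $-n$, so both sides of~\eqref{eq:main} converge.

\begin{lemma}\label{lemma:contraction}
If smooth projective surfaces $X$ and $Y$ satisfy~\eqref{eq:main}, then $[X]=[Y]$ in $\hM$.
\end{lemma}

\begin{proof}
Put $\delta=[X]-[Y]$. We show by induction on $c\ge0$ that $\delta\in\cM_{\le2-c}$. This is clear for $c=0$, so assume it holds for some~$c$. By~\eqref{eq:goettsche},
\begin{equation*}
\sum_{n\ge0}\,[X^{[n]}]z^n=\Big(\sum_{n\ge0}\,[Y^{[n]}]z^n\Big)\prod_{i\ge1}\zeta_\delta(\L^{i-1}z^i).
\end{equation*}
For $p\ge1$ the coefficient of $z^p$ in the last product is a sum of terms indexed by the sequences $(m_i)$ with $\sum im_i=p$. Such a term has dimension at most
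\begin{equation*}
\sum_i m_i\big((2-c)+(i-1)\big)\le\sum_i m_i(2i-c)\le2p-c.
\end{equation*}
Therefore $[X^{[n]}]-[Y^{[n]}]\in\cM_{\le2n-c}$ for all $n$. Now~\eqref{eq:main} gives
\begin{equation*}
\delta=-\sum_{n\ge2}\big([X^{[n]}]-[Y^{[n]}]\big)\L^{3-3n},
\end{equation*}
and every term on the right has dimension at most $1-c$.
\end{proof}

\subsection{Specialization}

We refer to~\cite[Chapters~10 and~16]{Huy} for Mukai's results on moduli spaces of sheaves on K3 surfaces.

\begin{lemma}\label{lemma:specialization}
It is enough to prove Theorem~\textup{\ref{theorem:main}} in the case where $\Pic(X)=\Z H$, the class $H$ is ample with $H^2=4s$ for an odd $s\ge3$, and $Y=M_H(2,H,s)$.
\end{lemma}

\begin{proof}
Let $v=(2,L,s)$ be the Mukai vector of the image of a skyscraper sheaf of $Y$. Then $L^2=4s$, some algebraic Mukai vector has product $1$ with $v$, and there is a Hodge isometry $H^2(Y,\Z)\cong v^\perp/v$. Twisting by a line bundle $x$ preserves these properties and replaces $v$ by
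\begin{equation*}
(2,\;L+2x,\;s+L\cdot x+x^2).
\end{equation*}
If $s$ is even, then $L\cdot x$ is odd for some $x$. So we may assume that $s$ is odd. After a twist by a large even multiple of an ample class, $L$ is ample and $s$ is still odd. Write $L=mH$ with $H$ primitive and ample. Since $L^2$ is not divisible by $8$, the number $m$ is odd. One more twist gives $v=(2,H,s)$, again with $s$ odd.

A Gieseker semistable sheaf with this Mukai vector has rank $2$ and odd Euler characteristic, so it is stable. Hence $M_H(v)$ is a K3 surface with second cohomology $v^\perp/v$, and $Y\cong M_H(v)$ by the Torelli theorem. If $s=1$, the reflection in $(1,0,1)$ takes $v$ to a vector of rank~$-1$, and then $Y\cong X$. So let $s\ge3$.

Choose a deformation of $(X,H)$ over $\C[[z]]$ whose geometric generic fiber has Picard group~$\Z H$. The relative moduli space of sheaves with Mukai vector $v$ is smooth and projective over $\C[[z]]$. The field $\Omega$ of Puiseux series is abstractly isomorphic to~$\C$, so the special case of the theorem applies to the two geometric generic fibers $X_\Omega$ and $Y_\Omega$.

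We now use the motivic volume of Nicaise and Shinder~\cite[Section~3.1]{NS}. It is a ring homomorphism $K_0(\mathrm{Var}/\Omega)\to\KVar$ that takes $\L$ to $\L$, and takes a smooth proper variety with a smooth proper model to the special fiber of that model. For any smooth proper variety of dimension $d$, its value is a sum of terms $(1-\L)^{i}[E]$ with $\dim E\le d-i$. By resolution of singularities it therefore preserves the dimension filtration, and so induces a homomorphism of the completed rings. This homomorphism takes $[X_\Omega]-[Y_\Omega]$ to $[X]-[Y]$.
\end{proof}

\section{Skew-symmetric complexes on a K3 surface}
\label{section:skew}

In this section and the next one, $X$, $H$, $s$ and $Y$ are as in Lemma~\ref{lemma:specialization}. All functors are derived.

\subsection{Duality and stability}

Consider the duality functor
\begin{equation*}
\DD F=\RHom(F,K),\qquad K=\cO_X(-H)[1].
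\end{equation*}
We use coordinates adapted to it. For a Mukai vector $w=(r,cH,m)$ we write
\begin{equation*}
w=\langle b,j,a\rangle,\qquad\text{where}\quad b=r,\quad j=2c+r,\quad a=2m+4sc+sr.
\end{equation*}
In other words, $w\exp(H/2)=(b,\,jH/2,\,a/2)$. Since $s$ is odd, the triples that occur are exactly those with $a\equiv b\equiv j\pmod2$. The Mukai pairing and the duality are given by
\begin{equation}\label{eq:pairing}
(w,w')=sjj'-\tfrac12(ab'+a'b),\qquad w^2=sj^2-ab,\qquad \DD w=\langle-b,j,-a\rangle.
\end{equation}

Let $\cA\subset\Db(X)$ be the tilt of the category of coherent sheaves at the slope $c/r=-1/2$. Its objects have cohomology in degrees $-1$ and $0$. The sheaf in degree $-1$ is torsion free with Harder--Narasimhan slopes at most $-1/2$, and the sheaf in degree $0$ has all slopes greater than $-1/2$ (torsion having infinite slope). For $t>0$ put
\begin{equation*}
Z_t(w)=\big(\exp(-H/2+\sqrt{-1}\,tH),\,w\big)=\tfrac12(4st^2b-a)+2\sqrt{-1}\,stj.
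\end{equation*}
If $j=0$, then $w^2$ is divisible by $4$, so $w^2\ne-2$. Hence $\sigma_t=(Z_t,\cA)$ is a stability condition for every $t>0$, and these form a path in the distinguished component of the space of stability conditions~\cite[Sections~6, 7 and~11]{Br}.

Let $\cP_t\subset\cA$ be the category of $\sigma_t$-semistable objects of phase $1/2$. It is an abelian category of finite length, and its simple objects are the stable ones. A nonzero object of $\cP_t$ satisfies
\begin{equation}\label{eq:phase}
j>0,\qquad a=4st^2b.
\end{equation}
The derived dual preserves stability up to changing the sign of the B-field~\cite[Proposition~2.11]{BM}. It follows that $\DD$ restricts to an exact duality on each $\cP_t$.

We will use the following form of the results of Bayer and Macr\`i.

\begin{proposition}\label{proposition:bm}
Let $w^2=2n-2$ with $n\ge0$, and assume that every $\sigma_t$-semistable object of class $w$ is stable. Assume also that an equivalence from $\Db(X)$ to the derived category of a \textup{K3} surface $X'$ takes $w$ to a vector of rank $\pm1$. Then the moduli space of $\sigma_t$-stable objects of class $w$ is fine, and its class in $\hM$ equals $[X'^{[n]}]$.
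\end{proposition}

\begin{proof}
The moduli space does not change if $\sigma_t$ is replaced by a nearby generic stability condition. By~\cite[Theorems~1.1, 2.15, 3.6 and Corollary~1.3]{BM} it is a smooth projective variety with trivial canonical bundle, birational to $X'^{[n]}$. So Kontsevich's theorem applies. The moduli space is fine because some algebraic Mukai vector has product $1$ with $w$.
\end{proof}

\subsection{Skew-symmetric forms}

For $F\in\Db(X)$ put
\begin{equation*}
B^i(F)=\Ext^i(F,\DD F)=\Hom(F\otimes F,K[i]).
\end{equation*}
The permutation of the factors, with the Koszul sign rule, induces an involution $\tau$ of $B^i(F)$. We denote its eigenspaces by $B^i_\pm(F)$. We call $F$ {\sf skew} if $B^0_-(F)$ contains an isomorphism $F\to\DD F$. We use the same term on any smooth surface, with $K$ replaced by any line bundle shifted by~$1$.

\begin{lemma}\label{lemma:euler}
If $F$ has class $\langle b,j,a\rangle$, then
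\begin{equation*}
\sum_i(-1)^{i+1}\dim B^i_\pm(F)=\tfrac12(sj^2+ab)\pm(a-b).
\end{equation*}
\end{lemma}

\begin{proof}
The sum of the two left hand sides is $-\chi(F,\DD F)=sj^2+ab$, by~\eqref{eq:pairing}. The difference of the symmetric and the exterior square of $F$ in K-theory is the Adams operation $\psi^2F$. So the difference of the two left hand sides is
\begin{equation*}
-\chi(\psi^2F,K)=\chi\big(\psi^2F\otimes\cO_X(H)\big)=\int_X\psi^2\big(\mathrm{ch}(F)\exp(H/2)\big)\,\mathrm{td}_X.
\end{equation*}
We have $\mathrm{ch}(F)\exp(H/2)=(b,\,jH/2,\,a/2-b)$, so the integral equals $4(a/2-b)+2b=2(a-b)$.
\end{proof}

\begin{lemma}\label{lemma:extension}
Let $A\in\cP_t$ be a stable object with $A\not\cong\DD A$, and let
\begin{equation*}
0\to\DD A\to F\to A\to0
\end{equation*}
be the extension with a nonzero class $\xi\in B^1(A)$. Then $F$ is skew if and only if $\xi\in B^1_+(A)$.
\end{lemma}

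\begin{proof}
The object $\DD F$ is also an extension of $A$ by $\DD A$, and its class is $-\tau\xi$. The sign comes from the Leibniz rule: when a differential is perturbed by $\xi$, the dual differential is perturbed by minus the transpose of $\xi$.

There are no nonzero morphisms between $A$ and $\DD A$ in either direction. So a morphism $F\to\DD F$ is the same as a pair of scalars, $\lambda$ acting on $\DD A$ and $\mu$ acting on $A$, such that $\lambda\xi=-\mu\,\tau\xi$. Transposition interchanges $\lambda$ and $\mu$. Thus the morphism is a skew isomorphism exactly when $\lambda=-\mu\ne0$, and such a pair exists exactly when $\tau\xi=\xi$.
\end{proof}

\begin{lemma}\label{lemma:parity}
If a torsion sheaf $F$ on a smooth projective surface is skew, then $c_1(F)$ is divisible by~$2$.
\end{lemma}

\begin{proof}
Let $R$ be the local ring at the generic point of a curve, let $Q$ be its field of fractions, and let $T$ be the stalk of $F$ at that point. Morphisms $T\otimes T\to R[1]$ in the derived category are the same as bilinear forms on $T$ with values in $Q/R$. So $T$ carries a nondegenerate alternating form. A maximal isotropic submodule coincides with its orthogonal, hence the length of $T$ is even.
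\end{proof}

\subsection{The two ends of the ray}

From now on we fix an odd integer $k\ge9$ and put
\begin{equation*}
v=\langle0,2k,0\rangle,\qquad N=sk^2.
\end{equation*}
Thus $v$ has rank $0$ and first Chern class $kH$, the number $N$ is odd, and $v^2=4N$.

\begin{proposition}\label{proposition:ends}
A skew object $F\in\cA$ of class $v$ cannot be $\sigma_t$-stable for all sufficiently large~$t$, and cannot be $\sigma_t$-stable for all sufficiently small~$t$.
\end{proposition}

\begin{proof}
Note that $Z_t(v)$ is purely imaginary. So a subobject of $F$ whose central charge has negative real part destabilizes~$F$.

Assume that $F$ is stable for all large $t$. If $\mathcal H^{-1}(F)\ne0$, the subobject $\mathcal H^{-1}(F)[1]$ has $b<0$, and it destabilizes $F$ for $t\gg0$. Hence $F$ is a sheaf of rank zero with $c_1(F)=kH$. This contradicts Lemma~\ref{lemma:parity}.

For small $t$ we repeat the argument on $Y$. Let $\cE$ be a universal sheaf on $X\times Y$, and let $p$ and $q$ be the projections to $X$ and $Y$. The sheaves $\cE_y$ are slope stable. They are locally free, since otherwise the double dual would be a stable sheaf whose Mukai vector has square at most $-4$. So $\cE$ is a vector bundle, and $\det\cE=\cO_X(H)\boxtimes L$ for a line bundle $L$ on~$Y$. Consider the equivalence
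\begin{equation*}
\Phi(G)=q_*(p^*G\otimes\cE)[1].
\end{equation*}
It takes $\cE_y^\vee[1]$ to $\cO_y$. The class of $\cE_y^\vee$ is $\langle2,0,0\rangle$, so by~\eqref{eq:pairing}
\begin{equation}\label{eq:rank}
\operatorname{rk}\Phi\langle b,j,a\rangle=-a.
\end{equation}

A nonzero object of $\cA$ with $j=0$ has $Z_t<0$ for all $t$. Hence it has $b\le0\le a$, with $a$ and $b$ even and not both zero. It follows that $\cE_y^\vee[1]$, of class $\langle-2,0,0\rangle$, is a simple object of~$\cA$. So all the sheaves $\cO_y$ are stable of phase $1$ for $\Phi(\sigma_t)$. By~\cite[Lemma~10.1]{Br}, the heart $\Phi(\cA)$ is then a tilt of the category of coherent sheaves on $Y$, and its objects have torsion free cohomology in degree~$-1$.

Assume that $F$ is stable for all small $t$. If $\mathcal H^{-1}(\Phi F)\ne0$, then by~\eqref{eq:rank} the object $F$ has a subobject with $a>0$, which destabilizes it for $t\ll1$. Hence $\Phi F$ is a sheaf of rank zero. We have $c_1(\Phi F)^2=4N$, which is not divisible by $8$, so $c_1(\Phi F)$ is not divisible by~$2$.

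It remains to check that $\Phi F$ is skew. The tensor product of the skew forms on $F$ and on $\cE$ is a nondegenerate symmetric form on $p^*F\otimes\cE$ with values in
\begin{equation*}
p^*K\otimes\det\cE=q^*L[1]=q^!(L[-1]).
\end{equation*}
By Grothendieck duality it induces a nondegenerate symmetric form on $q_*(p^*F\otimes\cE)$ with values in $L[-1]$. The shift by $1$ turns it into a skew form on $\Phi F$ with values in~$L[1]$. Again this contradicts Lemma~\ref{lemma:parity}.
\end{proof}

\section{Wall-crossing}
\label{section:walls}

\subsection{The wall-crossing relation}

Let $\fM$ be the algebraic space of complexes on $X$ with only scalar endomorphisms and no negative self-extensions~\cite{In}. Its tangent space at $F$ is $\Ext^1(F,F)$. The stable objects of $\cP_t$ of a given class $w$ form an open subspace $M_t(w)\subset\fM$ of finite type~\cite{To}. Let
\begin{equation*}
\Sigma_t\subset M_t(v)
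\end{equation*}
be the set of skew objects. It is the part of the fixed locus of $\DD$ on which $\tau$ acts on the line $B^0(F)$ by $-1$. So it is constructible, and has a class in $\KVar$.

We call $t$ a {\sf wall} if~\eqref{eq:phase} holds for some $w=\langle b,j,a\rangle$ with $j<2k$, $b\ne0$ and $w^2\ge-2$. Such a class has $0<ab\le sj^2+2$, so there are finitely many walls.

Stability of an object is an open condition on $t$, and semistability is a closed one. Suppose that $t$ is not a wall and that $F\in\cP_t$ is strictly semistable of class $v$. Then all its stable factors have $a=b=0$, so $F$ remains strictly semistable near $t$. It follows that $\Sigma_t$ is constant between consecutive walls. By Proposition~\ref{proposition:ends} it is empty in the first and in the last interval.

For a wall $t$ and a small $\varepsilon>0$ put
\begin{equation*}
\Delta_t^\pm=\Sigma_{t\pm\varepsilon}\setminus\Sigma_t.
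\end{equation*}
Both sets $\Sigma_{t\pm\varepsilon}$ contain $\Sigma_t$. Adding up the changes of $[\Sigma_t]$ over all the walls, we get
\begin{equation}\label{eq:sum}
\sum_{t}\big([\Delta_t^-]-[\Delta_t^+]\big)=0\qquad\text{in }\KVar.
\end{equation}
The objects of $\Delta_t^\pm$ are indecomposable objects of $\cP_t$ of length at least two. We first show that those of length at least three are negligible.

\subsection{Objects of length at least three}

Let $F\in\Delta_t^\pm$ and fix a skew isomorphism $F\cong\DD F$. For a subobject $I\subset F$ in $\cP_t$, let $I^\perp$ be the kernel of the map $F\cong\DD F\to\DD I$. We call $I$ isotropic if $I\subset I^\perp$.

\begin{lemma}\label{lemma:filtration}
There is a filtration $0=F_0\subset F_1\subset\dots\subset F_{2m+1}=F$ in $\cP_t$, with $m\ge1$ and $F_i^\perp=F_{2m+1-i}$, whose factors are
\begin{equation*}
A_1,\ \dots,\ A_m,\ G,\ \DD A_m,\ \dots,\ \DD A_1.
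\end{equation*}
Here the $A_i$ are stable, and $G$ is a direct sum, possibly empty, of pairwise non-isomorphic stable skew objects.
\end{lemma}

\begin{proof}
If $A$ is a stable subobject of a skew object, the induced map $A\to\DD A$ is zero or an isomorphism. So $A$ is either isotropic or an orthogonal direct summand. Since $F$ is indecomposable and not stable, a maximal isotropic subobject $I\subset F$ is nonzero.

The skew object $G=I^\perp/I$ has no nonzero isotropic subobjects. Hence it is an orthogonal sum of stable objects. No two of these are isomorphic, since the sum of two isomorphic ones contains an isotropic diagonal copy. Now take a composition series of $I$ together with the orthogonals of its terms.
\end{proof}

We call such a filtration {\sf admissible}. Passing to the dual extension defines a linear involution $\iota$ of $\Ext^1(F,F)$. Given an admissible filtration, it also defines an involution $\iota$ of the space
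\begin{equation*}
W(F_\bullet)=\bigoplus_{p\le q}\Ext^1(\gr_qF,\gr_pF).
\end{equation*}
This involution takes the summand with indices $(p,q)$ to the one with indices $(2m+2-q,\,2m+2-p)$.

\begin{lemma}\label{lemma:tangent}
Let $Z\subset\Delta_t^\pm$ be an irreducible locally closed subset. Then some object $F\in Z$ has an admissible filtration such that
\begin{equation*}
\dim Z\le\dim W(F_\bullet)^\iota.
\end{equation*}
\end{lemma}

\begin{proof}
We use filtered extension groups, as in Dr\'ezet and Le Potier~\cite{DLP}, and keep track of the involution. Let $F_\bullet$ be an admissible filtration, extended trivially to all integer indices. For $p\ge0$ let $E_p$ be the vector space of extensions of filtered objects
\begin{equation*}
0\to F\to\widetilde F\to F\to0
\end{equation*}
in $\cP_t$, in which $\widetilde F_i$ is an extension of $F_i$ by $F_{i-p}$ for every $i$. It vanishes for large $p$. Enlarging the filtration on the subobject, and passing to the graded pieces, give maps
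\begin{equation*}
E_{p+1}\to E_p\to\bigoplus_i\Ext^1(\gr_iF,\gr_{i-p}F).
\end{equation*}
This sequence is exact in the middle. Indeed, suppose that all the maps $\gr_i\widetilde F\to\gr_iF$ have sections. Replacing each $\widetilde F_i$ by the preimage of the image of the section gives a lift to $E_{p+1}$.

The filtration is self-dual, so dualizing extensions defines involutions $\iota$ of the spaces $E_p$ that commute with these maps. Taking invariants and summing over $p$, we obtain
\begin{equation}\label{eq:filtered}
\dim E_0^\iota\le\dim W(F_\bullet)^\iota.
\end{equation}

Shrinking $Z$, we may assume that it is a smooth variety on which $\DD$ is the identity. Then its tangent space at any point $F$ lies in $\Ext^1(F,F)^\iota$.

The surface $X$ is defined over a countable field, and every finite chain of morphisms in $\Db(X)$ is defined over a finitely generated algebra over that field. So all such chains are members of countably many algebraic families. As $\C$ is uncountable, one of these families, with base $T$, has the following property: the set $T'\subset T$ of points that give admissible filtrations of objects of $Z$ has dense image in $Z$. We replace $T$ by a suitable component of the closure of $T'$, and then by a dense open subset. By generic smoothness we may then assume that the last term of the chain defines a smooth morphism $T\to Z$, and that $T'$ is dense in~$T$.

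Let $F_\bullet$ correspond to a point of $T'$. Every tangent vector to $Z$ at $F$ lifts to~$T$, and so to a first order deformation of the whole chain. The pushforward of this deformation to $X$ is an element of $E_0$. Thus the tangent space of $Z$ lies in the image of the equivariant map $E_0\to\Ext^1(F,F)$. Being $\iota$-invariant, it lies in the image of $E_0^\iota$, and we conclude by~\eqref{eq:filtered}.
\end{proof}

\begin{proposition}\label{proposition:long}
If an irreducible locally closed subset $Z\subset\Delta_t^\pm$ consists of objects of length at least three, then $\dim Z\le2N-k+5$.
\end{proposition}

\begin{proof}
Take the filtration provided by Lemma~\ref{lemma:tangent}. Let $w_i=\langle b_i,j_i,a_i\rangle$ be the class of $A_i$. The class of $G$ is fixed by $\DD$, so it has the form $u=\langle0,2j_0,0\rangle$. The same holds for each stable summand of $G$, so there are at most $j_0$ of them. We have
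\begin{equation*}
j_0+j_1+\dots+j_m=k,\qquad j_0\ge0,\qquad j_1,\dots,j_m\ge1.
\end{equation*}
By~\eqref{eq:pairing},
\begin{equation*}
(w_i,\,w_l+\DD w_l)=2sj_ij_l,\qquad (w_i,u)=2sj_ij_0.
\end{equation*}

If $A,A'\in\cP_t$ are stable of classes $w,w'$, then Riemann--Roch and Serre duality give $\dim\Ext^1(A',A)\le(w,w')+2$. The same bound holds for $A'=G$, because $G$ has no repeated summands. We now go through the orbits of $\iota$ on the summands of $W(F_\bullet)$. The invariants of an orbit have dimension at most that of any one summand in it.
\begin{itemize}
\item For each $i$, the orbits of $\Ext^1(A_i,A_i)$ and $\Ext^1(\DD A_i,A_i)$ together contribute at most $2sj_i^2+4$.
\item For $i<l$, the orbits of $\Ext^1(A_l,A_i)$ and $\Ext^1(\DD A_l,A_i)$ together contribute at most $2sj_ij_l+4$.
\item If $G\ne0$, then for each $i$ the orbit of $\Ext^1(G,A_i)$ contributes at most $2sj_ij_0+2$.
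\item The skew form identifies $\Ext^1(G,G)^\iota$ with an eigenspace of $\tau$ in $B^1(G)$. The spaces $B^0(G)$ and $B^2(G)$ have dimension at most $j_0$. So by Lemma~\ref{lemma:euler} this summand contributes at most $2sj_0^2+2j_0$.
\end{itemize}
Put $e=\sum_{0\le i<l\le m}j_ij_l$, so that $\sum_{i=0}^m j_i^2=k^2-2e$. If $G\ne0$, then $2m+2j_0\le4mj_0$. Adding up the contributions and using $s\ge3$, we get
\begin{equation*}
\dim Z\le2s(k^2-2e)+(2s+4)e+4m\le2N-2e+4m.
\end{equation*}
Next, $2e=\sum_{i=0}^m j_i(k-j_i)\ge k(m-1)$. Since $k\ge9$, this gives $4m\le e+4$, and hence $\dim Z\le2N-e+4$. Finally, $F$ has length at least three, so at least two of the numbers $j_0,\dots,j_m$ are nonzero. Therefore $e\ge k-1$.
\end{proof}

\subsection{Objects of length two}

Consider the classes
\begin{equation}\label{eq:classes}
w=\langle b,k,a\rangle,\qquad a,b\ \text{odd and positive},\qquad ab\le N+2.
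\end{equation}
Each of them satisfies~\eqref{eq:phase} for exactly one $t$, and this $t$ is a wall. We write $M(a,b)$ for the corresponding space $M_t(w)$. It is empty or smooth of dimension $N-ab+2$. Put
\begin{equation*}
e^-(a,b)=\tfrac12(N+ab)+(a-b),\qquad e^+(a,b)=\tfrac12(N+ab)-(a-b).
\end{equation*}

\begin{lemma}\label{lemma:short}
The set of objects of length two in $\Delta_t^\pm$ is a disjoint union of constructible sets $\Delta^\pm(a,b)$, indexed by the classes~\eqref{eq:classes} that belong to the wall $t$. They satisfy
\begin{equation}\label{eq:dimension}
\dim\Delta^\pm(a,b)\le2N+1-e^\mp(a,b).
\end{equation}
If the moduli space $M(a,b)$ is fine, then
\begin{equation*}
[\Delta^\pm(a,b)]=[M(a,b)]\,[\P^{e^\pm(a,b)-1}],
\end{equation*}
where $\P^{-1}$ is the empty set.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:filtration}, an object $F\in\Delta_t^\pm$ of length two is a nonsplit extension
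\begin{equation*}
0\to\DD A\to F\to A\to0
\end{equation*}
with $A\in\cP_t$ stable and $j(A)=k$. As $k$ is odd, $A$ has odd rank. So $A\not\cong\DD A$, and exactly one of $A$ and $\DD A$ has a class of the form~\eqref{eq:classes}. The object $F$ determines $A$, and determines the extension class up to a scalar.

Conversely, the only nonzero proper subobject of such an extension in $\cP_t$ is $\DD A$. So the extension is stable on the side of the wall where the phase of $A$ exceeds $1/2$, and unstable on the other side (see~\cite[Lemma~9.3]{BM}). The stable side is $t-\varepsilon$ if $A$ has positive rank, and $t+\varepsilon$ otherwise.

Together with Lemma~\ref{lemma:extension}, this shows that the objects of length two are parameterized bijectively by the sets
\begin{equation*}
\Delta^-(a,b)=\bigsqcup_{A\in M(a,b)}\P\big(B^1_+(A)\big),\qquad
\Delta^+(a,b)=\bigsqcup_{A\in M(a,b)}\P\big(B^1_+(\DD A)\big).
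\end{equation*}
For $i\ne1$ the spaces $B^i(A)$ and $B^i(\DD A)$ vanish, by stability and Serre duality. So Lemma~\ref{lemma:euler} gives $\dim B^1_+(A)=e^-(a,b)$ and $\dim B^1_+(\DD A)=e^+(a,b)$.

If $M(a,b)$ is fine, these spaces form vector bundles on it. The universal extensions define injective morphisms from their projectivizations to $\fM$, and the formula for the classes follows. In general the same construction works \'etale locally on $M(a,b)$. It shows that $\Delta^\pm(a,b)$ is constructible, of dimension at most $N-ab+1+e^\pm(a,b)$. This is~\eqref{eq:dimension}, since $e^++e^-=N+ab$.
\end{proof}

The classes with $b=1$ or $a=1$ play a special role. Put $c_n=N+2-2n$, where $0\le n\le(N+1)/2$. Then
\begin{equation}\label{eq:ranks}
e^+(c_n,1)=e^-(1,c_n)=n,\qquad e^-(c_n,1)=e^+(1,c_n)=2N+2-3n\ge n.
\end{equation}

\begin{lemma}\label{lemma:hilbert}
For $0\le n\le k$ the moduli spaces $M(c_n,1)$ and $M(1,c_n)$ are fine, and
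\begin{equation*}
[M(c_n,1)]=[X^{[n]}],\qquad[M(1,c_n)]=[Y^{[n]}]\qquad\text{in }\hM.
\end{equation*}
\end{lemma}

\begin{proof}
Both classes have square $2n-2$. The first has rank $1$ on $X$, and the second has rank $-1$ on $Y$ by~\eqref{eq:rank}. By Proposition~\ref{proposition:bm} it is enough to show that neither class is represented by a strictly semistable object on its wall.

Suppose an object of class $\langle1,k,c_n\rangle$ has at least two stable factors. One of them has a class $\langle b,j,a\rangle$ with $b\ne0$ and $0<j\le k-1$. By~\eqref{eq:phase} we have $a=c_nb$. So the square of this class is
\begin{equation*}
sj^2-c_nb^2\le s(k-1)^2-c_n=2n-2-s(2k-1)<-2,
\end{equation*}
which is impossible for a stable object. For the second class, interchange $a$ and~$b$.
\end{proof}

\subsection{Proof of Theorem~\textup{\ref{theorem:main}}}

By Lemmas~\ref{lemma:contraction} and~\ref{lemma:specialization}, it remains to prove~\eqref{eq:main} for the surfaces $X$ and $Y$ of this section. We consider the relation~\eqref{eq:sum} modulo classes of dimension at most $2N-k+5$.

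By Proposition~\ref{proposition:long} we may discard the objects of length at least three. If $a,b\ge3$, then $ab/2\ge|a-b|$, so $e^\pm(a,b)\ge N/2>k$. By~\eqref{eq:dimension} we may discard the sets $\Delta^\pm(a,b)$. By~\eqref{eq:ranks} the same applies to the pairs $(c_n,1)$ and $(1,c_n)$ with $n>k$.

There remain the pairs $(c_n,1)$ and $(1,c_n)$ with $0\le n\le k$. They are all distinct, because $c_k>1$. Their contributions are computed by Lemmas~\ref{lemma:short} and~\ref{lemma:hilbert}, and we conclude that
\begin{equation*}
\sum_{n=0}^k\big([X^{[n]}]-[Y^{[n]}]\big)\big([\P^{2N+1-3n}]-[\P^{n-1}]\big)\in\cM_{\le2N-k+5}.
\end{equation*}
Multiplying by $(\L-1)\L^{-2N-2}$, we obtain
\begin{equation*}
\sum_{n=0}^k\big([X^{[n]}]-[Y^{[n]}]\big)\big(\L^{-3n}-\L^{n-2N-2}\big)\in\cM_{\le4-k}.
\end{equation*}
The terms containing $\L^{n-2N-2}$ have dimension at most $3k-2N-2<-k$. Hence
\begin{equation*}
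\sum_{n=0}^k\big([X^{[n]}]-[Y^{[n]}]\big)\L^{-3n}\in\cM_{\le4-k}.
\end{equation*}
This holds for every odd $k\ge9$. Letting $k$ go to infinity gives~\eqref{eq:main}, and proves the theorem. \qed

\section{The kernel of localization}
\label{section:kernel}

\subsection{Elements of the kernel}

Let $P$ be the multiplicative monoid of polynomials in $\Z[z]$ with constant term~$1$. We write $\{f\}$ for the element of the monoid ring $\Z[P]$ given by $f\in P$. By Larsen and Lunts~\cite{LL} there is a ring homomorphism $\lambda\colon\KVar\to\Z[P]$ such that
\begin{equation*}
\lambda(\L)=0,\qquad\lambda([V])=\Big\{\sum_p h^{p,0}(V)z^p\Big\}
\end{equation*}
for every connected smooth projective variety $V$. Since L-equivalent varieties have the same Hodge numbers, $\lambda$ vanishes on the ideal in Theorem~\ref{theorem:kernel}. So we need an element of the kernel of $\KVar\to\cM$ on which $\lambda$ is not zero.

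For a variety $Z$ of pure dimension, let $\bar\lambda(Z)$ be the sum of the values of $\lambda$ on smooth projective models of its irreducible components. The next lemma is a form of the known link between cut-and-paste relations and the annihilator of~$\L$, compare~\cite{Za}.

\begin{lemma}\label{lemma:dual}
Let $Z$ and $Z'$ be varieties of pure dimension $d$ with $[Z]=[Z']$. Then the kernel of $\KVar\to\cM$ contains an element $\alpha$ with $\lambda(\alpha)=\bar\lambda(Z)-\bar\lambda(Z')$.
\end{lemma}

\begin{proof}
Write $0=[Z]-[Z']=\sum n_i[V_i]$, where the $V_i$ are connected smooth projective varieties of dimension at most $d$, and the terms of dimension $d$ are the models of the components of $Z$ and $Z'$, with signs $+$ and $-$ respectively. Bittner's involution of $\cM$ takes $[V_i]$ to $[V_i]\L^{-\dim V_i}$, see~\cite[Corollary~3.4]{Bi}. Hence $\alpha=\sum n_i[V_i]\L^{d-\dim V_i}$ vanishes in $\cM$. Only the terms with $\dim V_i=d$ contribute to $\lambda(\alpha)$.
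\end{proof}

\subsection{Proof of Theorem~\textup{\ref{theorem:kernel}}}

We use two different finite $G$-sets with isomorphic permutation lattices. Their existence is classical~\cite{Co}, and we recall an explicit construction.

For a prime $p$ let $G_p=(\Z/p)^2$. Let $S_p$ be the $G_p$-set consisting of one free orbit and $p$ fixed points. Let $T_p$ be the union of the $p+1$ different orbits of cardinality $p$. The permutation modules of $S_p$ and $T_p$ are isomorphic over $\Z[1/p]$. So there is an equivariant embedding $\Z[S_p]\to\Z[T_p]$ whose cokernel is a finite $p$-group.

The tensor product of these two-term complexes for $p=2$ and $p=3$ is acyclic. It is thus an exact sequence of modules over $G=G_2\times G_3$,
\begin{equation*}
0\to\Z[S_2\times S_3]\to\Z[T_2\times S_3]\oplus\Z[S_2\times T_3]\to\Z[T_2\times T_3]\to0.
\end{equation*}
The sequence splits, because $H^1(G,-)$ vanishes on permutation lattices. Hence $\Z[S]\cong\Z[S']$ for
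\begin{equation*}
S=(S_2\times S_3)\sqcup(T_2\times T_3),\qquad S'=(T_2\times S_3)\sqcup(S_2\times T_3).
\end{equation*}
Note that $S$ has exactly one free orbit, and $S'$ has none.

Let $C\to C/G$ be a connected \'etale $G$-cover of a smooth projective curve of genus~$2$. The quotient $(C\times\A^S)/G$ is a vector bundle over $C/G$. Let $Z$ be the complement in it of the open subset $(C\times\mathbb G_m^S)/G$, and define $Z'$ in the same way using $S'$. The two vector bundles have the same rank. The two open subsets are isomorphic, since the tori $\mathbb G_m^S$ and $\mathbb G_m^{S'}$ are equivariantly isomorphic. Therefore $[Z]=[Z']$.

The components of $Z$ correspond to the orbits in $S$. The component of an orbit $G/G'$ is birational to a vector bundle over $C/G'$, so it contributes $\{1+g(C/G')z\}$ to $\bar\lambda(Z)$. The same holds for $Z'$. Since $g(C/G')<g(C)$ for every nontrivial subgroup $G'$, the element $\{1+g(C)z\}$ occurs in $\bar\lambda(Z)-\bar\lambda(Z')$ with coefficient~$1$. By Lemma~\ref{lemma:dual}, the homomorphism $\lambda$ does not vanish on the kernel of $\KVar\to\cM$. \qed

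\begin{thebibliography}{IMOU}

\bibitem[Ar]{Ar} A.~Aravena, \emph{Fano visitor problem for K3 surfaces}, arXiv:2410.06436.

\bibitem[AB]{AB} D.~Arcara, A.~Bertram, \emph{Bridgeland-stable moduli spaces for $K$-trivial surfaces}, J. Eur. Math. Soc. \textbf{15} (2013).

\bibitem[BM]{BM} A.~Bayer, E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014).

\bibitem[Bi]{Bi} F.~Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. \textbf{140} (2004).

\bibitem[Br]{Br} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008).

\bibitem[Bu]{Bu} C.~Bu, \emph{Orthosymplectic Donaldson--Thomas theory}, arXiv:2503.20667.

\bibitem[Co]{Co} S.~B.~Conlon, \emph{Monomial representations under integral similarity}, J. Algebra \textbf{13} (1969).

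\bibitem[DL]{DL} J.~Denef, F.~Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999).

\bibitem[DLP]{DLP} J.-M.~Dr\'ezet, J.~Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\P_2$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985).

\bibitem[Ef]{Ef} A.~Efimov, \emph{Some remarks on L-equivalence of algebraic varieties}, Selecta Math. \textbf{24} (2018).

\bibitem[FMOS]{FMOS} L.~Flapan, E.~Macr\`i, K.~O'Grady, G.~Sacc\`a, \emph{The geometry of antisymplectic involutions, I}, arXiv:2102.02161.

\bibitem[G\"o]{Go} L.~G\"ottsche, \emph{On the motive of the Hilbert scheme of points on a surface}, Math. Res. Lett. \textbf{8} (2001).

\bibitem[HL]{HL} B.~Hassett, K.-W.~Lai, \emph{Cremona transformations and derived equivalences of K3 surfaces}, Compos. Math. \textbf{154} (2018).

\bibitem[HLOY]{HLOY} S.~Hosono, B.~Lian, K.~Oguiso, S.-T.~Yau, \emph{Fourier--Mukai partners of a K3 surface of Picard number one}, Contemp. Math. \textbf{322} (2003).

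\bibitem[Hu]{Huy} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[In]{In} M.~Inaba, \emph{Toward a definition of moduli of complexes of coherent sheaves on a projective scheme}, J. Math. Kyoto Univ. \textbf{42} (2002).

\bibitem[IMOU]{IMOU} A.~Ito, M.~Miura, S.~Okawa, K.~Ueda, \emph{Derived equivalence and Grothendieck ring of varieties: the case of K3 surfaces of degree 12 and abelian varieties}, arXiv:1612.08497.

\bibitem[KKM]{KKM} G.~Kapustka, M.~Kapustka, R.~Moschetti, \emph{Equivalence of K3 surfaces from Verra threefolds}, Kyoto J. Math. \textbf{60} (2020).

\bibitem[KS]{KS} A.~Kuznetsov, E.~Shinder, \emph{Grothendieck ring of varieties, D- and L-equivalence, and families of quadrics}, Selecta Math. \textbf{24} (2018), 3475--3500.

\bibitem[LL]{LL} M.~Larsen, V.~Lunts, \emph{Motivic measures and stable birational geometry}, Mosc. Math. J. \textbf{3} (2003).

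\bibitem[Ma]{Ma} C.~Martinez, \emph{Duality, Bridgeland wall-crossing and flips of secant varieties}, arXiv:1311.1183.

\bibitem[Me]{Me} R.~Meinsma, \emph{Counterexamples to the Kuznetsov--Shinder L-equivalence conjecture}, preprint.

\bibitem[NS]{NS} J.~Nicaise, E.~Shinder, \emph{The motivic nearby fiber and degeneration of stable rationality}, Invent. Math. \textbf{217} (2019).

\bibitem[Og]{Og} K.~Oguiso, \emph{K3 surfaces via almost-primes}, Math. Res. Lett. \textbf{9} (2002).

\bibitem[SZ]{SZ} E.~Shinder, Z.~Zhang, \emph{L-equivalence for degree five elliptic curves, elliptic fibrations and K3 surfaces}, Bull. Lond. Math. Soc. \textbf{52} (2020).

\bibitem[To]{To} Y.~Toda, \emph{Moduli stacks and invariants of semistable objects on K3 surfaces}, Adv. Math. \textbf{217} (2008).

\bibitem[Yo]{Yo} M.~B.~Young, \emph{Self-dual quiver moduli and orientifold Donaldson--Thomas invariants}, Commun. Number Theory Phys. \textbf{9} (2015).

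\bibitem[Za]{Za} I.~Zakharevich, \emph{The annihilator of the Lefschetz motive}, Duke Math. J. \textbf{166} (2017).

\end{thebibliography}

\end{document}
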